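\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\UU{\mathcal{U}}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\eps{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\|#1\|_{(#2)}}

\title[Optimal bounds for subcritical $\UU$-bootstrap percolation]{Optimal bounds on the critical probabilities of subcritical $\UU$-bootstrap percolation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor and in every dimension, the smallest critical probability of a subcritical $\UU$-bootstrap percolation model of range $r$. It is of order $r^{-5}$ on $\ZZ^2$, and of order $r^{-d-d(d-1)^2}$ on $\ZZ^d$ for $d\geq3$.

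Balister, Bollob\'as, Przykucki and Smith proved that subcritical models on $\ZZ^2$ have positive critical probabilities. Their theorem was extended to all dimensions by Balister, Bollob\'as, Morris and Smith, and by Hartarsky and Szab\'o. We give it its optimal quantitative form, by means of a short Peierls argument and two matching constructions. The method also raises the best known lower bound for directed triangular bootstrap percolation from $2.8\cdot10^{-6}$ to $0.0036$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Critical probabilities on $\ZZ^d$}

In bootstrap percolation a random set of sites is infected at time zero, and the infection then spreads by a deterministic rule. For the classical nearest-neighbour rules on $\ZZ^d$, van Enter~\cite{vE} and Schonmann~\cite{Sch} showed that the critical density is always $0$ or $1$. Bollob\'as, Smith and Uzzell~\cite{BSU} began the study of arbitrary homogeneous, local, monotone rules. They identified a class of \emph{subcritical} rules, and proved that in two dimensions every rule outside this class has critical probability zero. Balister, Bollob\'as, Przykucki and Smith~\cite{BBPS} proved the converse: subcritical rules on $\ZZ^2$ have positive critical probabilities. Two proofs of this converse are now known for all $d$. That of Balister, Bollob\'as, Morris and Smith~\cite{BBMS} uses multi-scale analysis, and that of Hartarsky and Szab\'o~\cite{HS} uses Toom contours.

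How small can a positive critical probability be? There are only finitely many rules of a given range, so the natural form of the question asks for the minimum over the subcritical ones. The general results of~\cite{BBPS,BBMS} do not track the dependence on the rule. The contour count of~\cite{HS} is explicit, but it loses a factor at every step of every walk in a contour, and so gives a bound that is exponentially small in the ratio of the range to the drift of these walks. In this paper we find the order of the minimum.

\subsection{$\UU$-bootstrap percolation and the main theorem}

Let $d\geq2$. An \emph{update family} $\UU$ is a finite set of \emph{rules}, each a finite non-empty subset of $\ZZ^d\setminus\{0\}$. It has \emph{range at most $r$} if every element of every rule has Euclidean norm at most $r$. Given $A_0=A\subset\ZZ^d$, put
\[
A_{t+1}=A_t\cup\{x\in\ZZ^d: x+X\subset A_t\text{ for some }X\in\UU\},\qquad [A]=\bigcup_{t\geq0}A_t.
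\]
Under $\PP_p$, each site belongs to $A$ independently with probability $p$. The \emph{critical probability} $p_c(\UU)$ is the infimum of those $p$ for which $[A]=\ZZ^d$ almost surely.

A unit vector $u$ is \emph{stable} if no rule lies in $\{x:\ip xu<0\}$. The family is \emph{subcritical} if every open hemisphere meets the interior of the set of stable directions. Define
\[
\kappa=\kappa(d)=\begin{cases}5&\text{if }d=2,\\ d+d(d-1)^2&\text{if }d\geq3,\end{cases}
\]
so that $\kappa=5,15,40,85$ for $d=2,3,4,5$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For each $d\geq2$ there are constants $c,C>0$ such that the following hold for all $r\geq1$.
\begin{enumerate}
\item[(i)] If $\UU$ is subcritical and has range at most $r$, and $p\leq cr^{-\kappa}$, then
\[
\PP_p\big(0\in[A]\big)\leq p+Cr^{\kappa+d}p^2\leq\tfrac12.
\]
In particular, $p_c(\UU)\geq cr^{-\kappa}$.
\item[(ii)] There is a subcritical family $\UU$ of range at most $r$ with $p_c(\UU)\leq Cr^{-\kappa}$.
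\end{enumerate}
\end{theorem}

For comparison, it is shown in~\cite{BBPS} that $\PP_p(0\in[A])\to0$ as $p\to0$, and in~\cite{BBMS} that this probability is $O(p^{2/3})$. An estimate $p+O(p^2)$, with a constant depending on $\UU$, is implicit in~\cite{HS}.

Part (i) follows from a bound that takes the geometry of the family into account. A \emph{transversal} of $\UU$ is a finite subset of $\ZZ^d\setminus\{0\}$ that meets every rule. For $0<\eps\leq\rho\leq1$, we call $\UU$ \emph{$(\eps,\rho)$-subcritical} if for every unit vector $e$ there are a transversal $D$ and unit vectors $u,v$ such that $\ip ue\geq\eps$ and
\begin{equation}\label{eq:adm}
\ip yu\geq\eps|y|\quad\text{and}\quad\ip yv\geq\rho|y|\qquad\text{for all }y\in D.
\end{equation}
Thus every hemisphere contains a cap of stable directions of radius about $\eps$, and the transversal responsible for this cap also stabilizes a cap of radius about $\rho$, which may lie elsewhere.

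\begin{theorem}\label{thm:angles}
There are $c,C>0$, depending only on $d$, such that if $\UU$ is $(\eps,\rho)$-subcritical and has range at most $r$, where $r\geq1$, and
\[
pr^d\leq c\min\big\{\eps^{d-1},\ \eps^{d/2}\rho^{(d-1)/2}\big\},
\]
then $\PP_p(0\in[A])\leq p+Cr^{2d}\eps^{-(d-1)}p^2$.
\end{theorem}

The two terms in the minimum correspond to two different ways in which the infection can spread. In Theorem~\ref{thm:main}, the second is decisive for $d=2$, the first for $d\geq4$, and they tie for $d=3$.

\subsection{The directed triangular lattice}

The standard example of a subcritical model, introduced in~\cite{BBPS}, is \emph{directed triangular bootstrap percolation} (DTBP). Its rules are the three two-element subsets of $\{(1,0),(0,1),(-1,-1)\}$. The bounds $10^{-101}<p_c\leq0.3118$ were given in~\cite{BBPS}, along with the numerical estimate $0.118$ and a request for better bounds. Hartarsky~\cite{H} proved that $p_c<0.2452$, and Hartarsky and Szab\'o~\cite{HS} that $p_c>2.8\cdot10^{-6}$. We improve the latter by a factor of more than $1000$.

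\begin{theorem}\label{thm:dtbp}
The critical probability of DTBP is at least $8/2187>0.0036$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:outline} describes the ideas and their origins. In Section~\ref{sec:dirs} we choose the stable directions that we work with, and in Section~\ref{sec:expl} we construct the objects counted by the Peierls argument. Theorems~\ref{thm:angles} and~\ref{thm:main}(i) are proved in Section~\ref{sec:lower}, Theorem~\ref{thm:main}(ii) in Section~\ref{sec:upper}, and Theorem~\ref{thm:dtbp} in Section~\ref{sec:dtbp}. Section~\ref{sec:open} lists some open problems.

\section{Outline of the proof}\label{sec:outline}

We first explain informally where the exponents come from. A hyperplane spanned by lattice vectors of length at most $r$ has an integer normal of length at most $r^{d-1}$. Hence $d$ such normals can come within an angle of about $\eta=r^{-d(d-1)}$ of being linearly dependent, without being so. If these are the relevant stable directions, then two nearby sites infect a tapering \emph{needle} of width $r$ and length $r/\eta$. This has two consequences.

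First, single sites of $A$ push a large face of an infected region outwards at slope about $(pr^d)^{1/(d-1)}$. Once this exceeds $\eta$, a wide needle no longer tapers. Second, needles occur with density $p^2r^d$. Suppose a needle touches a transverse face whose cap of stable normals has radius $\rho\approx r^{-d}$. It then lifts that face by $r/\eta$ over a region of width $r/(\eta\rho)$, so the face moves for ever once $p^2r^d(r/\eta)^d\rho^{-(d-1)}$ is large. These two mechanisms give the two values of $\kappa$, and Section~\ref{sec:upper} makes them rigorous.

For the lower bound we merge nearby infected clusters one at a time, as in the rectangles process going back to Aizenman and Lebowitz~\cite{AL}. Unwinding the merges gives a connected system of paths, whose total length is controlled by linear forms that sum to zero. This use of linear forms, and the splitting of the paths between two clusters, are due to Toom~\cite{Toom}. See G\'acs~\cite{Gacs} and Swart, Szab\'o and Toninelli~\cite{SST} for later versions, Hartarsky and Szab\'o~\cite{HS} for the application to bootstrap percolation, and Bramson and Gray~\cite{BG} for another approach based on merging convex sets.

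Two further steps make the count sharp. We record only the endpoints of the paths, which we arrange to be close \emph{pairs} of sites of $A$. And we do not enumerate the single sites along the paths, of which there are too many. Instead we show that they are unlikely to help much, by a path-counting estimate of the kind used in Lipschitz percolation~\cite{DDGHS}.

\section{Notation and the choice of stable directions}\label{sec:dirs}

\subsection{Notation}

The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm and $e_1,\dots,e_d$ for the standard basis. If $D$ is a transversal and $\CC$ is the set of all non-negative real combinations (or all non-negative integer combinations) of its elements, then
\begin{equation}\label{eq:shadow}
[S]\subset S-\CC\qquad\text{for all }S\subset\ZZ^d.
\end{equation}
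Indeed, if $x+X\subset S-\CC$ and $y\in X\cap D$, then $x\in S-\CC-y\subset S-\CC$.

The cross product $y_1\times\dots\times y_{d-1}$ is the vector whose inner product with any $y$ is $\det(y,y_1,\dots,y_{d-1})$. Its norm is at most $|y_1|\cdots|y_{d-1}|$.

\subsection{Angles in terms of the range}

\begin{lemma}\label{lem:arith}
Every subcritical family of range at most $r$ is $(\eps,\rho)$-subcritical, where $\eps=r^{-d(d-1)}/(4d^2)$ and $\rho=r^{-d}/d$.
\end{lemma}

\begin{proof}
Let $R=r^{d-1}$ and $B=\{y\in\ZZ^d:0<|y|\leq r\}$. To each stable direction $u_0$ that is perpendicular to no element of $B$, associate
\[
D=\{y\in B:\ip y{u_0}>0\}\quad\text{and}\quad\KK=\{u\in\RR^d:\ip yu\geq0\text{ for all }y\in D\}.
\]
Then $D$ is a transversal that spans $\RR^d$, and $\KK$ is a pointed cone with $u_0$ in its interior. Each extreme ray of $\KK$ is perpendicular to $d-1$ independent elements of $D$. It therefore contains a primitive integer vector of norm at most $R$, which we call a \emph{generator} of $\KK$.

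Every open hemisphere contains such a $u_0$, so the generators of all these cones together positively span $\RR^d$. Let $e$ be a unit vector. By Carath\'eodory's theorem, $e=\sum_{i=1}^d\lambda_ia_i$ for some independent generators $a_i$ and some $\lambda_i\geq0$. By Cramer's rule, $\lambda_i\leq R^{d-1}$. Taking the inner product with $e$, we find a generator $a$ with
\[
\ip ae\geq1/(dR^{d-1}).
\]
Let $\KK$ be a cone of which $a$ is a generator, and let $D$ be its transversal.

Let $v$ be the sum of $d$ independent generators of $\KK$. For $y\in D$, the number $\ip yv$ is a positive integer, and $|y||v|\leq rdR$. Hence $\ip yv\geq\rho|y||v|$.

To find $u$, let $D_0=D\cap a^\perp$, which spans $a^\perp$. The cone $\{g\in a^\perp:\ip yg\geq0\text{ for all }y\in D_0\}$ is pointed and has dimension $d-1$. Each of its extreme rays is spanned by a vector
\[
g'=\pm(y_1\times\dots\times y_{d-2}\times a)/|a|^2,\qquad y_i\in D_0,
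\]
and $|g'|\leq r^{d-2}/|a|$. If $y\in D_0$, then $y\times y_1\times\dots\times y_{d-2}$ is an integer multiple of the primitive vector $a$, so $\ip y{g'}$ is an integer. Adding $d-1$ independent vectors $g'$, we obtain $g$ with $|g|\leq dr^{d-2}/|a|$ and $\ip yg\geq1$ for all $y\in D_0$.

Set $u=a+tg$, where $t=r|a|/(2d^2R^d)$. Then $|tg|\leq1/(2dR^{d-1})$, so $|u|\leq2|a|\leq2R$ and
\[
\ip ue\geq1/(2dR^{d-1})\geq\eps|u|.
\]
For $y\in D_0$ we have $\ip yu\geq t\geq\eps|y||u|$. For $y\in D\setminus D_0$ we have $\ip yu\geq1-r|tg|\geq1/2\geq\eps|y||u|$. Thus $D$, $u/|u|$ and $v/|v|$ are as required.
\end{proof}

\subsection{Linear forms and norms}

From here until the end of the proof of Theorem~\ref{thm:angles}, fix an $(\eps,\rho)$-subcritical family of range at most $r$.

Consider all triples $(D,u,v)$ as in~\eqref{eq:adm}. The convex hull of their vectors $u$ contains the open ball of radius $\eps$ about the origin. Apply Carath\'eodory's theorem to the points $\pm\eps e_i/2$. This gives $\sigma\leq2d(d+1)$ triples $(D_s,u_s,v_s)$ such that the convex hull of the $u_s$ contains the ball of radius $\eps/(2d)$. Put $\delta=\eps/(2d\sigma)$, and write $-\delta\sum_sv_s=\sum_s\lambda_su_s$ with $\lambda_s\geq0$ and $\sum_s\lambda_s=1$. Number the triples so that $\lambda_1\geq1/\sigma$.

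Let $\CC_s$ be the convex cone generated by $D_s$. Put $\beta_s=\lambda_s+\delta$ and $\gamma_s=\lambda_s\eps+\delta\rho$, and define linear forms and norms by
\[
L_s(y)=\frac{\lambda_s\ip y{u_s}+\delta\ip y{v_s}}r,\qquad
\nm ys=\frac{\lambda_s|\ip y{u_s}|+\delta|\ip y{v_s}|+\gamma_s|y|}r.
\]
Then $\sum_sL_s=0$, $\sum_s\beta_s\leq2$ and $\eps\beta_s\leq\gamma_s\leq\beta_s$. Finally, set
\[
V_1=r^d\eps^{-(d-1)}\qquad\text{and}\qquad V_2=r^d\eps^{-d}\rho^{-(d-1)}.
\]

\begin{lemma}\label{lem:norms}
The following hold for every $s$ and every $t\geq1$.
\begin{enumerate}
\item[(i)] $|L_s(y)|\leq\nm ys$ for all $y$, and $\nm ys\leq2L_s(y)$ for $y\in\CC_s$.
\item[(ii)] If $|y|\leq2r$, then $\nm ys\leq4\beta_s$.
\item[(iii)] At most $Ct^dV_1$ sites $y$ satisfy $\nm ys\leq t\beta_s$.
\item[(iv)] At most $Ct^dV_2$ sites have the form $w+w'+q$ with $\nm w1\leq t$, $\nm{w'}s\leq t$ and $|q|\leq6r$.
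\end{enumerate}
\end{lemma}

\begin{proof}
By the triangle inequality,~\eqref{eq:adm} extends from $D_s$ to $\CC_s$. This gives (i), and (ii) is immediate.

If $u$ is a unit vector and $1\leq b\leq b'$, then at most $Cb(b')^{d-1}$ sites $y$ satisfy $|\ip yu|\leq b$ and $|y|\leq b'$. In (iii) we have $|y|\leq tr/\eps$. Also, one of $\lambda_s,\delta$ is at least $\beta_s/2$, so one of $|\ip y{u_s}|$, $|\ip y{v_s}|$ is at most $2tr$. In (iv) we have $|w|\leq\sigma tr/\eps$, $|\ip{w'}{v_s}|\leq tr/\delta$ and $|w'|\leq tr/(\delta\rho)$. So we may take $u=v_s$, $b=Ctr/\eps$ and $b'=b/\rho$.
\end{proof}

No rule consists of a single vector $y$, since we would then have $L_s(y)>0$ for all $s$. Hence $[\{x\}]=\{x\}$ for every site $x$.

\section{Clusters and explanations}\label{sec:expl}

We define \emph{clusters} recursively. Each one-element subset of $A$ is a cluster. If $S'$ and $S''$ are disjoint clusters, and $|a-b|\leq2r$ for some $a\in[S']$ and $b\in[S'']$, then $S'\cup S''$ is a cluster.

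\begin{lemma}\label{lem:cluster}
Every site of $[A]$ belongs to the closure of some cluster.
\end{lemma}

\begin{proof}
Each site of $[A]$ is infected by a finite subset of $A$, so we may assume that $A$ is finite. Partition $A$ into singletons, and merge two parts whenever the definition allows it. At the end, a translate of a rule cannot meet the closures of two different parts. The union of these closures is therefore closed, and so contains $[A]$.
\end{proof}

An \emph{$s$-leg} from a site $x$ to a site $z_0$ is a sequence $z_0,z_1,\dots,z_k$ of sites, with $k\geq0$, such that $z_k-x\in\CC_s$ and each $z_{i-1}-z_i$ is within distance $2r$ of $\CC_s$. Its \emph{inner sites} are $z_1,\dots,z_k$, its \emph{displacement} is $z_0-x$, and its \emph{length} is $\nm{z_0-x}s$.

An \emph{explanation} of a tuple of sites $(x_1,\dots,x_\sigma)$ in a set $S$ consists, for some $m\geq1$, of the following:
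\begin{itemize}
\item $m$ disjoint two-element subsets of $S$ of diameter at most $2r$, called \emph{pairs};
\item $m-1$ \emph{forks}, each consisting of two sites at distance at most $2r$;
\item for each $s$, a collection of $m$ $s$-legs.
\end{itemize}
These must satisfy three conditions.
\begin{enumerate}
\item[(E1)] For each $s$, one $s$-leg starts at $x_s$ and one starts at a site of each fork. One $s$-leg ends in each pair.
\item[(E2)] For each $s$, the inner sites of the $s$-legs are distinct elements of $S$, and belong to no pair.
\item[(E3)] Each fork has a chosen type $s\neq1$. If for each fork we join the pairs in which its $1$-leg and its $s$-leg end, then we obtain a tree on the $m$ pairs.
\end{enumerate}

\begin{lemma}\label{lem:expl}
Let $S$ be a cluster with $|S|\geq2$, and let $x_1,\dots,x_\sigma$ be sites with $x_s\in S-\CC_s$ for each $s$. Then $(x_1,\dots,x_\sigma)$ has an explanation in $S$.
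\end{lemma}

\begin{proof}
We use induction on $|S|$. If $|S|=2$, then $S$ is a pair, and we take $m=1$ and legs with no inner sites. Otherwise write $S=S'\cup S''$, with $a$ and $b$ as in the definition of a cluster and $|S'|\geq2$. By~\eqref{eq:shadow}, $a\in S'-\CC_s$ and $b\in S''-\CC_s$ for all $s$.

Let $I=\{s:x_s\in S'-\CC_s\}$, so that $x_s\in S''-\CC_s$ for $s\notin I$. If $I$ contains every $s$, apply the induction hypothesis to $S'$. If not, replace $x_s$ by $a$ for each $s\notin I$, and take an explanation $\mathcal E'$ of the new tuple in $S'$.

Suppose that $S''$ is a single site, so $S''=\{b\}$. For each $s\notin I$, append $b$ to the $s$-leg of $\mathcal E'$ that starts at the new entry $a$. Since $|a-b|\leq2r$ and $b-x_s\in\CC_s$, this gives an $s$-leg from $x_s$, and we are done.

Suppose instead that $|S''|\geq2$. If $I$ is empty, apply the induction hypothesis to $S''$. Otherwise replace $x_s$ by $b$ for each $s\in I$ in the original tuple, and take an explanation $\mathcal E''$ of the result in $S''$. Combine $\mathcal E'$ and $\mathcal E''$, with $a$ and $b$ as a new fork. Conditions (E1) and (E2) hold. As the type of the new fork, choose $s$ such that exactly one of $1$ and $s$ lies in $I$. The new edge then joins the two trees, so (E3) holds.
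\end{proof}

Define the \emph{gain} of a sequence $z_0,\dots,z_k$ of type $s$ to be
\[
\sum_{i=1}^k\Big(6\beta_s-\tfrac14\nm{z_{i-1}-z_i}s\Big).
\]

\begin{lemma}\label{lem:gain}
Suppose that an explanation of $(0,\dots,0)$ has $m$ pairs and that its legs have total length $T$. Then, for some $s$, the $s$-legs have total gain at least $(T/4-16m)/\sigma$.
\end{lemma}

\begin{proof}
Add up $L_s(w)$ over all $s$ and all $s$-legs, where $w$ is the displacement of the leg. By (E1), the sum splits into one contribution from each pair and one from each fork. Since $\sum_sL_s=0$, parts (i) and (ii) of Lemma~\ref{lem:norms} show that each contribution is at most $\sum_s4\beta_s\leq8$. The sum is therefore at most $16m$.

The function $g_s(w)=\nm ws/4-L_s(w)$ is subadditive, and $g_s(w)\leq-\nm ws/4$ on $\CC_s$. If $w=w'+q$ with $w'\in\CC_s$ and $|q|\leq2r$, then
\[
g_s(w)\leq-\tfrac14\nm{w'}s+\tfrac54\nm qs\leq-\tfrac14\nm ws+6\beta_s.
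\]
Hence the gain of an $s$-leg with displacement $w$ is at least $g_s(w)$. The total gain of all the legs is thus at least $T/4-16m$.
\end{proof}

\section{The lower bound: the proofs of Theorems~\ref{thm:angles} and~\ref{thm:main}(i)}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
The hypothesis says that $pV_1\leq c$ and $p^2r^dV_2\leq c^2$, where we may take $c$ as small as we wish.

Fix $m$ disjoint pairs of sites. For $h\in\RR$, let $E(h)$ be the event that, for some $s$, there are $m$ sequences of type $s$ and total gain at least $h$, one starting in each pair, whose subsequent terms are distinct sites of $A$ outside the pairs. This event is independent of the states of the $2m$ sites in the pairs. By Lemma~\ref{lem:norms}(iii),
\[
q_s:=p\sum_{w\in\ZZ^d}\exp\Big(6-\frac{\nm ws}{4\beta_s}\Big)\leq CpV_1\leq\frac12.
\]
Weight each possible system of sequences by $\exp(G/\beta_s)$, where $G$ is its total gain. Markov's inequality and the bound $\beta_s\leq2$ give, for $h\geq0$,
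\begin{equation}\label{eq:runs}
\PP_p(E(h))\leq\sum_se^{-h/\beta_s}\Big(2\sum_{k\geq0}q_s^k\Big)^m\leq\sigma4^me^{-h/2}.
\end{equation}
The final bound holds trivially for $h<0$.

Now suppose that $0\in[A]\setminus A$. Single sites are closed, so Lemma~\ref{lem:cluster} gives a cluster $S$ with $|S|\geq2$ and $0\in[S]$. By~\eqref{eq:shadow} and Lemma~\ref{lem:expl}, the tuple $(0,\dots,0)$ has an explanation in $S$. Let it have $m$ pairs and total length $T$.

Root the tree of (E3) at the pair in which the $1$-leg from the origin ends. Label the root $1+\lfloor\ell\rfloor$, where $\ell$ is the length of that leg. Label every other pair $1+\lfloor\ell\rfloor$, where $\ell$ is the total length of the two legs that define the edge to its parent. No leg is used twice, so the labels $n_1,\dots,n_m$ satisfy $T\geq\sum_jn_j-m$. By (E2) and Lemma~\ref{lem:gain}, the event $E(h)$ occurs with
\[
h=\frac1\sigma\Big(\frac14\sum_jn_j-17m\Big).
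\]

There are at most $4^m$ rooted trees with $m$ vertices, and at most $\sigma^m$ choices for the types of the forks. Given these and the labels, we place the pairs one at a time, starting from the root, whose label is $n_1$. One site of the root has at most $Cn_1^dV_1$ possible positions, by Lemma~\ref{lem:norms}(ii) and (iii) and since $\beta_1\geq1/\sigma$. One site of the pair labelled $n_j$ has at most $Cn_j^dV_2$ positions once its parent is placed, by Lemma~\ref{lem:norms}(iv). The second site of each pair has at most $Cr^d$ positions. All $2m$ sites lie in $A$ with probability $p^{2m}$. Using~\eqref{eq:runs}, we conclude that
\[
\PP_p\big(0\in[A]\setminus A\big)\leq\sum_{m\geq1}(Cp^2r^d)^m\,V_1V_2^{m-1}\Big(\sum_{n\geq1}n^de^{-n/(8\sigma)}\Big)^m\leq Cp^2r^dV_1,
\]
provided that $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\eps$ and $\rho$ from Lemma~\ref{lem:arith}. The hypothesis of Theorem~\ref{thm:angles} holds when $p$ is at most a small constant times $r^{-k}$, where
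\[
k=d+d(d-1)\max\{d-1,\ (d+1)/2\}=\kappa.
\]
Moreover $r^{2d}\eps^{-(d-1)}\leq Cr^{\kappa+d}$. Since $\kappa\geq d$, the resulting bound is at most $1/2$ if $c$ is small.
\end{proof}

\section{Extremal families: the proof of Theorem~\ref{thm:main}(ii)}\label{sec:upper}

For every large integer $n$ we shall construct a subcritical family of range at most $Cn$ with $p_c\leq Cn^{-\kappa}$. This suffices, since for bounded $r$ we may use the family with the single rule $\{e_1,-e_1\}$. In this section a site is \emph{infected} if it lies in $[A]$, and \emph{healthy} otherwise.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(i)] Suppose that some linear forms span the dual of $\RR^d$, and that a combination of them with positive coefficients vanishes. If each form is positive somewhere on each rule of $\UU$, then $\UU$ is subcritical.
\item[(ii)] Let $\Gamma$ be a convex cone with non-empty interior, and let $x\in\ZZ^d$. If with positive probability every site of $x+\Gamma$ is infected, then $[A]=\ZZ^d$ almost surely.
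\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the direction of each non-zero form is interior to the stable set, and every open hemisphere contains one of these directions. For (ii), take a lattice vector $v$ in the interior of $\Gamma$. By ergodicity, almost surely $x-jv+\Gamma$ is entirely infected for infinitely many $j\geq0$, and these cones cover $\ZZ^d$.
\end{proof}

\subsection{Three or more dimensions}

Let $\eta=n^{-d(d-1)}$ and $\tau(x)=x_1$. We think of $\tau$ as time.

\begin{lemma}\label{lem:forms}
There is a constant $K\geq1$ such that, for all large $n$, there are linear forms $\xi_1,\dots,\xi_d$ with $\sum_s\xi_s=\eta\tau$ and the following properties, for every $s$.
\begin{enumerate}
\item[(i)] $|\xi_s(x)|\leq K|x|$ and $|x|\leq K\max\big\{|\tau(x)|,\ \max_{t\neq s}|\xi_t(x)|\big\}$ for all $x\in\RR^d$.
\item[(ii)] Every point of $\ker\xi_s$ is within distance $Kn$ of $\ZZ^d\cap\ker\xi_s$.
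\end{enumerate}
\end{lemma}

\begin{proof}
The vectors
\[
m_1=(1,n^{d-1},n,n^2,\dots,n^{d-2}),\qquad m_i=e_i+n^{d-1}e_{i+1}\ \ (1<i<d),\qquad m_d=e_d
\]
are the rows of a matrix of determinant $1$. For a $d\times d$ integer matrix $P$, put $a_s=\sum_iP_{si}m_i$. Then $a_s=G_s(1,n,\dots,n^{d-1})^T$, where the integer matrix $G_s$ depends linearly on the $s$th row of $P$ and not on $n$. If that row is $(1,0,\dots,0)$, then $G_s$ is a permutation matrix, so $\det G_s$ is a non-zero polynomial in $P$. We may therefore fix $P$ such that $\det P$, all the $\det G_s$, and all the maximal minors of the first $d-1$ columns of $P$ are non-zero.

As $n\to\infty$, we have $a_s/n^{d-1}\to b_s=(0,P_{s1},\dots,P_{s,d-1})$, and any $d-1$ of the $b_s$ form a basis of $e_1^\perp$. Solve $\sum_s\mu_sa_s=e_1$. Since $\det(a_1,\dots,a_d)=\det P$, Cramer's rule shows that each $\mu_s/n^{(d-1)^2}$ has a non-zero limit. Put $\xi_s=\eta\mu_s\ip{a_s}\cdot$. Then $\sum_s\xi_s=\eta\tau$, and $\xi_s$ converges to a non-zero multiple of $\ip{b_s}\cdot$. This gives (i).

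The vectors $\operatorname{adj}(G_s^T)(ne_j-e_{j+1})$, for $1\leq j<d$, are independent integer vectors in $\ker\xi_s$ of length at most $Cn$. This gives (ii).
\end{proof}

There is a constant $Q$ such that for all $s,m\in\{1,\dots,d\}$ there is $y=y(s,m)\in\ZZ^d$ satisfying
\begin{equation}\label{eq:steps}
\begin{gathered}
\xi_s(y)\geq0,\quad\text{with equality if }s\neq m,\qquad \xi_t(y)\leq\tau(y)\leq-n\quad\text{for }t\notin\{s,m\},\\
|\xi_t(y)|+|\tau(y)|\leq Qn\quad\text{for all }t.
\end{gathered}
\end{equation}
To see this, take the real vector with $\tau=-4K^2n$, with $\xi_t=-8K^2n$ for $t\notin\{s,m\}$, and with $\xi_s=0$ if $s\neq m$. Move it a distance at most $Kn$ to a lattice point, staying in $\ker\xi_s$ if $s\neq m$. When $s=m$, the inequality $\xi_s(y)\geq0$ follows from $\sum_t\xi_t=\eta\tau$.

Let $M=2K(dQ+1)$ and
\[
D_s=\{y\in\ZZ^d:|y|\leq Mn,\ \tau(y)<0,\ \xi_s(y)\geq0\},
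\]
so that $y(s,m)\in D_s$. Let $\UU$ consist of all sets $\{y_1,\dots,y_d\}$ with $y_s\in D_s$. Thus $x$ is infected if each set $x+D_s$ contains an infected site. The family is subcritical by Lemma~\ref{lem:tools}(i), applied to $-\eta\tau/2$ and the $d$ forms $\xi_s-\eta\tau/(2d)$.

\begin{lemma}\label{lem:highd}
This family has $p_c(\UU)\leq Cn^{-d}\eta^{d-1}=Cn^{-d-d(d-1)^2}$.
\end{lemma}

\begin{proof}
We first find a chain of sites of $A$ along which $\xi_1$ increases. Let $N=n/(100d\eta)$ and $k_0=1/\eta$. For $k>k_0$ and $j\geq1$, let $Z(k,j)$ be the set of sites $z$ with
\[
kn<\xi_1(z)\leq(k+1)n,\qquad-N\leq\xi_s(z)\leq0\ \ (1<s<d),\qquad5djN\leq\tau(z)\leq(5dj+1)N.
\]
These sets are disjoint, and each has at least $cnN^{d-1}$ elements. Take $p=Cn^{-d}\eta^{d-1}$, with $C$ so large that each of them meets $A$ with probability at least $1/2$.

Put $j_{k_0}=0$, let $j_k$ be the least $j>j_{k-1}$ such that $Z(k,j)$ meets $A$, and choose $z_k\in A\cap Z(k,j_k)$. The increments of $j_k$ are dominated by independent geometric variables of mean $2$. So with positive probability $j_k\leq3(k-k_0)$ for all $k$, and independently the finite set
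\[
\Lambda_{k_0}=\{x\in\ZZ^d:\tau(x)\geq0,\ \xi_1(x)\leq k_0n,\ \xi_s(x)\leq0\text{ for }s\geq2\}
\]
is contained in $A$. Assume that both events occur. Using $\xi_d=\eta\tau-\sum_{s<d}\xi_s$, $k_0n=100dN$ and $\tau(z_k)-\tau(z_{k-1})\geq4dN$, we obtain, for $s\geq2$ and large $n$,
\begin{gather}
Qn\leq\tau(z_k)\leq kn/(6\eta),\qquad-(k+1)n\leq\xi_s(z_k)\leq0,\label{eq:zk}\\
\xi_s(z_k)-\tau(z_k)+Qn\leq\xi_s(z_{k-1})-\tau(z_{k-1})\qquad(k>k_0+1).\label{eq:nest}
\end{gather}

For $k>k_0$, let $\Lambda_k$ be the set of sites $x$ with $\tau(x)\geq0$ and
\[
\xi_1(x)\leq kn,\qquad\xi_s(x)\leq\min\{0,\ \xi_s(z_k)+\tau(x)-\tau(z_k)\}\quad(s\geq2).
\]
The $d$ \emph{slacks} of $x\in\Lambda_k$ are the differences between the two sides of these $d$ inequalities. Writing $\Delta=\tau(x)-\tau(z_k)$, their sum is
\begin{equation}\label{eq:slack}
w=kn-\xi_1(z_k)-\eta\Delta+\sum_{s\geq2}\min\{-\xi_s(z_k),\Delta\}.
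\end{equation}
Since $w\geq0$ and $\xi_1(z_k)>kn$, we must have $\Delta>0$. In particular, each site lies in only finitely many of the sets $\Lambda_k$.

We show by induction on $\tau(x)$ that every $x\in\bigcup_k\Lambda_k$ is infected. Let $k$ be maximal with $x\in\Lambda_k$; we may assume that $k>k_0$. As $x\notin\Lambda_{k+1}$, we have $\tau(x)<\tau(z_{k+1})-\xi_s(z_{k+1})$ for some $s\geq2$. By~\eqref{eq:zk}, it follows that
\begin{equation}\label{eq:wide}
kn-\eta\tau(x)\geq kn/2\geq d(Q+1)n.
\end{equation}
We must find an infected site in $x+D_s$ for each $s$.

Let $s\geq2$. The numbers $kn-\xi_1(x),-\xi_2(x),\dots,-\xi_d(x)$ are non-negative and sum to $kn-\eta\tau(x)$. So for some $m$, the $m$th of them is at least $(Q+1)n$. Let $y=y(s,m)$. By~\eqref{eq:steps}, we have $\xi_1(x+y)\leq(k-1)n$ and $\xi_t(x+y)\leq0$ for $t\geq2$. Together with~\eqref{eq:zk} and~\eqref{eq:nest}, this shows that $x+y\in\Lambda_{k-1}$. Hence $x+y$ is infected.

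Let $s=1$. If the $m$th slack of $x$ is at least $Qn$ for some $m$, then $x+y(1,m)\in\Lambda_k$ by~\eqref{eq:steps}, and this site is infected. Otherwise $w<dQn$. If every minimum in~\eqref{eq:slack} equalled $-\xi_s(z_k)$, we would have $w=kn-\eta\tau(x)$, contrary to~\eqref{eq:wide}. So one of them equals $\Delta$, whence $w\geq(1-\eta)\Delta-n$ and $0<\Delta\leq2(dQ+1)n$. Since all the slacks are less than $Qn$, we also have $|\xi_t(x-z_k)|\leq2(dQ+1)n$ for every $t$. Therefore $|x-z_k|\leq Mn$. As $\Delta>0$ and $\xi_1(z_k)>\xi_1(x)$, we get $z_k\in x+D_1$. This completes the induction.

Finally, consider the non-empty open cone $\Gamma=\{\xi_1<2\eta\tau,\ \xi_s<0\text{ for }s\geq2\}$, on which $\tau>0$. If $x\in\Gamma\cap\ZZ^d$ and $\tau(x)$ is large, then~\eqref{eq:zk} shows that $x\in\Lambda_k$ for $k=\lceil2\eta\tau(x)/n\rceil$. So a fixed translate of $\Gamma$ is infected, and Lemma~\ref{lem:tools}(ii) applies.
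\end{proof}

\subsection{Two dimensions}

Define the linear forms
\[
\phi_1(x)=(n-\tfrac12)x_1-x_2,\qquad\phi_2(x)=x_2-(n+\tfrac32)x_1,\qquad\zeta(x)=(2n+1)x_2-2x_1.
\]
Let $\UU$ consist of all sets of non-zero lattice vectors of length at most $40n$ on which each of $\phi_1$, $\phi_2$ and $\zeta$ takes a positive value. Since
\[
(n^2+2n-\tfrac14)\phi_1+(n^2-\tfrac54)\phi_2+\zeta=0,
\]
the family is subcritical. We think of $\zeta(x)$ as the height of $x$, and of $b(x)=x_2-nx_1$ as its column.

Let $Q_\pm=\{x\in\ZZ^2:20n\leq\pm x_1\leq21n,\ n\leq x_2\leq2n\}$. Call a site $z$ \emph{good} if both $z+Q_+$ and $z+Q_-$ meet $A$. The next lemma says that a needle hangs from every good site.

\begin{lemma}\label{lem:needle}
If $z$ is good, then every site $x$ with $|b(x-z)|\leq2n^2$ and $-4n^4\leq\zeta(x-z)\leq0$ is infected.
\end{lemma}

\begin{proof}
Take $z=0$. Let $\psi_1(x)=(n-1)x_1-x_2$ and $\psi_2(x)=x_2-(n+2)x_1$, and let $Y$ be the set of sites with $\zeta\leq0$ and $\psi_1,\psi_2\leq10n^2$. We have $\zeta=(2n+1)b+(2n^2+n-2)x_1$, so the sites in the statement have $|x_1|\leq3n^2$. As $\psi_1=-b-x_1$ and $\psi_2=b-2x_1$, they lie in $Y$.

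We show by induction on $-\zeta(x)$ that every $x\in Y$ is infected. If $\zeta(x)>-3n^2$, then $|x_2|\leq2n+|x_1|/n$, and the bounds on $\psi_1,\psi_2$ give $|x_1|\leq11n$ and $|x_2|\leq3n$. So $\{y_+-x,y_--x\}$ is a rule for any $y_\pm\in Q_\pm$, and $x$ is infected. If $\zeta(x)\leq-3n^2$, use the rule $\{(1,n-1),(1,n+2)\}$. On both of its vectors we have $\psi_1,\psi_2\leq0$ and $0<\zeta\leq3n^2$, so both lead from $x$ to higher sites of $Y$.
\end{proof}

Let $g=(1,n)$ and $g'=(1,n+1)$. These form a basis of $\ZZ^2$, with $x=a(x)g+b(x)g'$, where $a(x)=x_1-b(x)$. Both $\zeta(g)$ and $\zeta(g')$ lie in $[2n^2,3n^2]$. Let $\Omega$ be the wedge $\{x\in\ZZ^2:a(x),b(x)\geq0\}$. Inside $\Omega$, an infected column raises its surroundings.

\begin{lemma}\label{lem:bump}
Suppose that every healthy site of $\Omega$ has height at least $t>0$, and let $0\leq b_0\leq t/(6n^2)$. If every $x\in\Omega$ with $|b(x)-b_0|\leq2n^2$ and $\zeta(x)\leq h$ is infected, then so is every $x\in\Omega$ with $\zeta(x)\leq h-2|b(x)-b_0|/n^2$.
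\end{lemma}

\begin{proof}
Take a counterexample $x$ with $|b(x)-b_0|$ minimal, and then with $\zeta(x)$ minimal. We have $\zeta(x)\geq t$ and $|b(x)-b_0|>2n^2$. Let $y=(n,1)$ if $b(x)>b_0$, and $y=(-n-1,-1)$ otherwise. Then $\zeta(y)=1$, and adding $y$ moves $b(x)$ towards $b_0$ by an amount between $n^2/2$ and $2n^2$.

The site $x+y$ lies in $\Omega$. In the first case this is because $a(y)>0$, and in the second because $\zeta(x+y)>t>b_0\zeta(g')$. It also satisfies the bound on the height, so it is infected by minimality.

If $a(x)\geq1$, then $x-g$ is infected by minimality. If $a(x)=0$, then $b(x)\geq t/(3n^2)>b_0$, and $x-g'$ is infected by minimality. Both $\{y,-g\}$ and $\{y,-g'\}$ are rules, so $x$ is infected, a contradiction.
\end{proof}

\begin{lemma}\label{lem:twod}
This family has $p_c(\UU)\leq Cn^{-5}$.
\end{lemma}

\begin{proof}
For $i,j\geq1$, let $I_j=[(j-1)n^6,jn^6)$. Let $R(i,j)$ be the set of $z\in(50n\ZZ)^2$ such that $b(z)$ lies in the middle half of $I_j$ and $(i+2)n^4\leq\zeta(z)\leq(i+3)n^4$. This set has at least $cn^6$ elements. The sites of $(50n\ZZ)^2$ are good independently, each with probability at least $cp^2n^4$. So if $p=Cn^{-5}$ with $C$ large, then $R(i,j)$ contains no good site with probability at most $1/100$.

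For an integer $t\geq6n^8$, put $m=\lfloor t/(6n^8)\rfloor$. A \emph{$t$-barrier} is a sequence $i_1,\dots,i_m$ of positive integers with $i_1\leq2t$ and $|i_{j+1}-i_j|\leq3$, such that no $R(i_j,j)$ contains a good site. The probability that a $t$-barrier exists is at most $2t(7/100)^m$, which is summable in $t$. Choose $t_0\geq6n^8$ so that with probability at least $1/2$ there is no $t$-barrier with $t\geq t_0$. By Harris's inequality, with positive probability this holds and $A$ also contains the finite set $\Omega\cap\{\zeta<t_0\}$. By Lemma~\ref{lem:tools}(ii), it is enough to show that all of $\Omega$ is then infected.

Suppose not, and let $x^*$ be a lowest healthy site of $\Omega$. Its height $t$ is at least $t_0$. For $j\leq m$, let $h_j$ be the least height of a healthy site of $\Omega$ whose column is in $I_j$, or $\infty$ if there is none. Apply Lemma~\ref{lem:bump} with $b_0$ the midpoint of $I_j$ and any integer $h<h_j$. Since $x^*$ is healthy and $b(x^*)\leq t/(2n^2)$, we get $h_j\leq2t$. Applying the conclusion to the adjacent intervals gives $|h_{j+1}-h_j|\leq3n^4$.

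Put $i_j=\lceil h_j/n^4\rceil$, and suppose that some $z\in R(i_j,j)$ is good. Then $h_j+2n^4\leq\zeta(z)\leq h_j+4n^4$. By Lemma~\ref{lem:needle} and the definition of $h_j$, we may apply Lemma~\ref{lem:bump} with $b_0=b(z)$ and $h=\zeta(z)$. It shows that every site of $\Omega$ with column in $I_j$ and height at most $\zeta(z)-2n^4$ is infected, contradicting the definition of $h_j$. Thus $i_1,\dots,i_m$ is a $t$-barrier, and we assumed that there is none.
\end{proof}

Lemmas~\ref{lem:highd} and~\ref{lem:twod} complete the proof of Theorem~\ref{thm:main}.

\section{Directed triangular bootstrap percolation}\label{sec:dtbp}

To obtain a good constant we keep track of the nesting of the merges. This leads to the ternary recursion that also counts the melonic graphs of~\cite{BGRR}.

\begin{proof}[Proof of Theorem~\ref{thm:dtbp}]
Let $\omega_1=(1,0)$, $\omega_2=(0,1)$, $\omega_3=(-1,-1)$ and $F=\{\omega_i-\omega_j:i\neq j\}$. Throughout, $\{s,t,t'\}=\{1,2,3\}$. Let $\CC_s$ be the set of non-negative integer combinations of $\omega_t$ and $\omega_{t'}$, so that~\eqref{eq:shadow} holds for $\CC_s$. Let
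\[
L_1(x)=x_2-2x_1,\qquad L_2(x)=x_1-2x_2,\qquad L_3(x)=x_1+x_2.
\]
These forms sum to zero, and $L_s\geq0$ on $\CC_s$. In the definition of a cluster, replace the condition $|a-b|\leq2r$ by $a-b\in F$. Lemma~\ref{lem:cluster} holds with the same proof.

We define finite objects called \emph{$s$-chains} recursively. An $s$-chain is a sequence of sites $z_0,\dots,z_k$ with $k\geq0$. Its \emph{foot} is $z_0$ and its \emph{tip} is $z_k$. To each $z_i$ with $i\geq1$ are attached a $t$-chain and a $t'$-chain with foot $z_i$. Their tips $y$ and $y'$ must satisfy
\begin{equation}\label{eq:link}
a-b\in F\quad\text{for some }a\in(y-\CC_t)\cap(y'-\CC_{t'})\text{ and }b\in z_{i-1}-\CC_s.
\end{equation}
A \emph{tripod} consists of three chains, one of each type, with a common foot. When counting the sites of a chain or tripod we include the attached chains, and count a shared foot once.

We claim that if $S$ is a cluster and $x_s\in S-\CC_s$ for each $s$, then there is a tripod on distinct sites of $S$ whose $s$-chain has its tip in $x_s+\CC_s$ for each $s$. This is trivial if $|S|=1$. Let $S=S'\cup S''$, with $a\in[S']$, $b\in[S'']$ and $a-b\in F$. By induction, and by swapping the two parts if necessary, we may assume that $x_s\in S'-\CC_s$, $x_t\in S''-\CC_t$ and $x_{t'}\in S''-\CC_{t'}$. Take a tripod in $S'$ with $x_t,x_{t'}$ replaced by $a$, and a tripod in $S''$ with $x_s$ replaced by $b$. Prolong the $s$-chain of the second tripod by the $s$-chain of the first, and regard the other two chains of the first as attached to its foot. Condition~\eqref{eq:link} holds at the junction, and the claim follows.

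Let $\lambda=3/2$ and $p=8/2187$. Give an $s$-chain the weight $p^\ell\lambda^{L_s(z_k-z_0)}$, where $\ell$ is the number of its sites other than the foot. Let $G_n$ be the total weight of the $s$-chains with a given foot and with $\ell\leq n$, with no requirement that the sites be distinct. By symmetry, $G_n$ does not depend on $s$.

Take $s=3$, and consider the last link of a chain, translated so that $z_k=0$. Let the attached $1$-chain and $2$-chain have tips $y$ and $y'$. Adding this link multiplies the weight by $p$, by the weights of these two chains, and by
\begin{equation}\label{eq:factor}
\lambda^{-L_1(y)-L_2(y')-L_3(z_{k-1})}.
\end{equation}
We have $\CC_1=\{x_1\leq0,\ x_2\geq x_1\}$ and $\CC_2=\{x_2\leq0,\ x_1\geq x_2\}$. Put $o=(y_1,y'_2)$. Then~\eqref{eq:link} implies that $a-o\in\CC_3$ and $(y_2-y_1)+(y'_1-y'_2)\geq0$. The latter says that $L_1(y)+L_2(y')\geq-L_3(o)$. So~\eqref{eq:factor} is at most $\lambda^{-L_3(z_{k-1}-o)}$, where
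\[
z_{k-1}-o\in F+\CC_3=\big((-2,-1)+\CC_3\big)\cup\big((-1,-2)+\CC_3\big).
\]
The sum of~\eqref{eq:factor} over all possible $z_{k-1}$ is therefore at most $(2\lambda^3-\lambda^2)/(1-\lambda^{-1})^2=81/2$. Hence $G_0=1$ and
\[
G_{n+1}\leq1+\tfrac{81}2\,pG_n^3=1+\tfrac4{27}G_n^3,
\]
which gives $G_n\leq3/2$ for all $n$.

If $0\in[A]$, then by the claim there is a tripod on distinct sites of $A$ whose $s$-chain has its tip in $\CC_s$ for each $s$. Fix a tripod with foot $0$ and tips $y^1,y^2,y^3$, and let $k=\sum_sL_s(y^s)$. If $y^s-x\in\CC_s$ for all $s$, then the numbers $L_s(y^s-x)$ are non-negative integers with sum $k$, and they determine $x$. So there are no such $x$ if $k<0$, and at most $\binom{k+2}2\leq3\lambda^k$ otherwise. It follows that
\[
\PP_p\big(0\in[A]\big)\leq3p\,(3/2)^3=1/27<1.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} leaves only a constant factor undetermined. Our constructions show that each term in Theorem~\ref{thm:angles} is needed, but only for the smallest possible $\eps$ and $\rho$.

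\begin{question}
For which triples $(r,\eps,\rho)$ is the lower bound on $p_c$ given by Theorem~\ref{thm:angles} attained up to a constant factor?
\end{question}

For DTBP, Theorem~\ref{thm:dtbp} is still about thirty times smaller than the numerical estimate. Our count treats the three sides of a droplet as if they could all grow by the worst case at every merge.

\begin{question}
Can one prove that the critical probability of DTBP exceeds $0.05$?
\end{question}

Finally, our methods say nothing about the behaviour of a given model close to its critical point. In particular, we do not resolve Hartarsky's conjecture~\cite{H} that the infection time of the origin has an exponential tail for every $p>p_c$.

\end{document}
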